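\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\begin{document}

\begin{center}
{\Large\bf Spatiotemporal intermittency in the Chat\'e-Manneville lattice: a contact process limit and a quadratic scaling law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study spatiotemporal intermittency (STI) in the original Chat\'e-Manneville coupled map lattice (CML), with synchronous updates and no noise, as the slope $r$ approaches $2$. We take the coupling to be $\eps=\lambda(r-2)^2/4$ and measure time in units of $2/(r-2)$ steps. We prove that the infinite lattice then converges to an explicit stochastic process, a contact process in which laminar sites carry a reserve that turbulent neighbours drain. The limit dies out for $\lambda<2$ and sustains STI for $\lambda\ge8$. On this time scale the onset therefore lies between $(r-2)^2/2$ and $2(r-2)^2$. In the active phase the mean length of a turbulent domain is exactly $\lambda$. We also prove two results that hold at fixed $r$ for all times, and end with the problems that remain open.
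\end{abstract}

\section{Introduction}

In many extended systems, turbulent patches relax spontaneously, whereas laminar patches become turbulent only by contact. Pomeau \cite{Pomeau} proposed that the onset of this kind of STI is a directed percolation (DP) transition. DP exponents have since been measured in liquid crystals \cite{Takeuchi} and in Couette flow \cite{Lemoult}. The proposal has two parts. The first is that deterministic chaos produces an effective stochastic infection process. The second is that this process has DP critical behaviour.

The standard test case is the CML of Chat\'e and Manneville \cite{CM}. The evidence on it is reviewed by Gupte and Jabeen \cite{GJ}. Simulations agree with DP at slope $r=2.1$, while at $r=3$ travelling structures called solitons spoil the agreement \cite{GS,Rolf,Mikkelsen}. Among the open problems in \cite{GJ} is how far such deterministic lattices really behave like stochastic models. The question has been approached by mean-field approximations \cite{Houlrik} and, for circle maps, by cellular automata with numerically fitted probabilities \cite{JG}.

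Phase transitions have been proved for CML-s that are built to imitate a given stochastic automaton \cite{GM,BK,deMaere}. The closest earlier derivation in the opposite direction is that of Schm\"user, Just and Kantz \cite{SJK}, who obtained a kinetic Ising model from another weakly coupled lattice by perturbation theory. There are rigorous Markov chain limits for a single metastable map \cite{DW}, and rare event laws for lattices coupled by collisions \cite{BS}. We know of no rigorous derivation of a stochastic infection process from the Chat\'e-Manneville lattice.

We give such a derivation in the limit $r\to2$. It establishes the first part of Pomeau's proposal in this limit, with no change to the map or the coupling and no fitted parameter. We do not derive critical exponents. Section 2 states the results, Sections 3--5 prove them, and the Appendix collects the facts on bounded variation that we use.

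\section{The Chat\'e-Manneville lattice near $r=2$:}

The lattice is defined, for $i\in\mathbb Z$, by
\begin{equation}\label{cml}
x_i^{t+1}=(1-\eps)f(x_i^t)+\frac\eps2\big[f(x_{i-1}^t)+f(x_{i+1}^t)\big],
\end{equation}
where $f(x)=r\min(x,1-x)$ on $[0,1]$ and $f(x)=x$ on $(1,r/2]$. We take $2<r\le3$ and put
\[
\delta=(r-2)/2,
\]
so that all values lie in $[0,1+\delta]$. The $x_i^0$ are independent and uniform on $[0,1]$. There is no other randomness.

A site is \emph{turbulent} if $x_i^t\le1$ and \emph{laminar} otherwise. We write
\[
\eta_i^t=\one\{x_i^t\le1\},\qquad \theta_i^t=(x_i^t-1)_+/\delta,\qquad m_t=\EE\,\eta_0^t .
\]
Thus $m_t$ is the order parameter. We call $\theta_i^t\in[0,1]$ the \emph{reserve} of the site. A site \emph{relaxes} at time $t$ if it is turbulent at $t-1$ and laminar at $t$. It is \emph{infected} at $t$ if the opposite change occurs. An \emph{episode} is a maximal run of turbulent times at one site.

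The limit will be the following process $\Theta_i(\tau)\in[0,1]$, with parameter $\lambda>0$. A site is turbulent when $\Theta_i=0$, and initially all sites are. Let $\Pi_i$ be independent Poisson processes of unit intensity on $(0,\infty)\times(0,1)$.
\begin{enumerate}
\item[(i)] At a point $(\tau,U)$ of $\Pi_i$, the value $\Theta_i$ jumps to $U$ if site $i$ is turbulent. Otherwise the point is ignored.
\item[(ii)] While $\Theta_i>0$,
\[
\frac{d\Theta_i}{d\tau}=-\frac\lambda4\,\#\{j=i\pm1:\ \Theta_j=0\}.
\]
\end{enumerate}
We call this the \emph{contact process with reserves}. Infection by accumulated exposure goes back to Sellke \cite{Sellke}; see \cite{HB} for related epidemic models. Exponential reserves would give the contact process of Harris \cite{Harris}, the continuous-time form of DP. With uniform reserves, a laminar site remembers its exposure.

\begin{theorem}\label{limit}
Let $\delta\to0$ and $\eps/\delta^2\to\lambda\in(0,\infty)$. Then the finite-dimensional distributions of
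$\big(\eta_i^{\lfloor\tau/\delta\rfloor},\theta_i^{\lfloor\tau/\delta\rfloor}\big)_{i\in\mathbb Z,\,\tau\ge0}$
converge to those of $\big(\one\{\Theta_i(\tau)=0\},\Theta_i(\tau)\big)_{i\in\mathbb Z,\,\tau\ge0}$.
\end{theorem}

Let $\rho(\tau)=\PP(\Theta_0(\tau)=0)$ be the turbulent fraction of the limit. Let $\sigma(\tau)=\PP(\Theta_0(\tau)=0,\ \Theta_1(\tau)>0)$ be its number of turbulent domains per site.

\begin{theorem}\label{phases}
\begin{enumerate}
\item[(a)] For all $\lambda$ and $\tau$, we have $0\le\int_0^\tau(\rho-\lambda\sigma)\le2$.
\item[(b)] If $\lambda<2$, then $\int_0^\infty\rho\le(4+\lambda)/(2-\lambda)$ and $\rho(\tau)\to0$.
\item[(c)] If $\lambda\ge8$, then $\rho(\tau)\ge\frac12+\big(\frac14-\frac2\lambda\big)^{1/2}$ for all $\tau$.
\end{enumerate}
\end{theorem}

The two theorems give the quadratic scaling law.

\begin{corollary}
Let $\eps=\kappa(r-2)^2$. Then
\[
\lim_{\tau\to\infty}\lim_{r\to2}m_{\lfloor\tau/\delta\rfloor}=0\quad\text{if }0<\kappa<\tfrac12,
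\qquad
\inf_{\tau\ge0}\lim_{r\to2}m_{\lfloor\tau/\delta\rfloor}\ge\tfrac12\quad\text{if }\kappa\ge2 .
\]
\end{corollary}

Part (a) is a second scaling law. Whenever $\int_0^\infty\rho=\infty$, the mean length $\int_0^\tau\rho\big/\int_0^\tau\sigma$ of a turbulent domain tends to $\lambda$. Since $\sigma\le1-\rho$, part (a) also bounds the long-time average of $\rho$ by $\lambda/(1+\lambda)$. So for $\lambda\ge8$ both states fill a positive fraction of space-time, which is STI.

The last theorem needs no limit in $r$.

\begin{theorem}\label{long}
\begin{enumerate}
\item[(a)] There are absolute constants $c,C>0$ such that, if $0<\eps\le c\delta^2$, then for every $T\ge1$
\[
\frac1T\sum_{t<T}m_t\le\frac{8\eps}{\delta}+\frac{C\log(1/\delta)}{\delta T}.
\]
For such $\eps$, a ring of $N\le\delta/(8\eps)$ sites almost surely becomes laminar in finite time.
\item[(b)] If $8\delta\le\eps\le2/3$, then almost surely every site of $\mathbb Z$ is turbulent infinitely often.
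\end{enumerate}
\end{theorem}

We shall use one deterministic fact repeatedly: a newly infected site cannot relax at once. For $\eps<1/4$, let $k_0$ be the largest integer with $4\eps r^{k_0}<1$. Note that $r^{-k_0}\le12\eps$.

\begin{lemma}\label{latent}
A site $i$ infected at time $t$ has a turbulent neighbour at time $t-1$. It satisfies $1-\eps<x_i^t\le1$, and $x_i^{t+k}\le2\eps r^k<1/2$ for $1\le k\le k_0$.
\end{lemma}

\begin{proof}
The first two claims follow from (\ref{cml}) and $f(x_i^{t-1})>1$. If a turbulent value is within $d$ of $\{0,1\}$, the next value is at most $rd+\eps r/2$. Iterate this from $d=\eps$ and use $r/2\le r-1$.
\end{proof}

\section{The contact process with reserves:}

Fix $\tau_0$. Call $j$ a \emph{wall} if $\Pi_j$ has no point up to time $\tau_0$. A wall stays turbulent until then. Almost surely there are walls arbitrarily far out on both sides, and between two walls there are finitely many points up to time $\tau_0$. Rules (i) and (ii) therefore determine $\Theta$, one event at a time.

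Let $\Theta^J$ be the process on $\{-J,\dots,J\}$ with the sites $\pm J$ held turbulent. Because of the walls, $\Theta^J$ and $\Theta$ agree on any bounded part of space-time once $J$ is large.

\begin{lemma}\label{generic}
Almost surely no infection in $\Theta$ occurs at the time of a Poisson point. For each fixed $\tau$, almost surely none occurs at time $\tau$.
\end{lemma}

\begin{proof}
It suffices to treat $\Theta^J$. Given the past up to a Poisson time, the infections that would follow without further points occur at finitely many known times. The waiting time to the next point is exponential, so it avoids them. Also, nothing moves before the first Poisson time. Each infection time is thus the sum of that exponential variable and a variable independent of it, and has no atom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phases}]
Put $I=\int_0^\tau\rho$ and $I'=\int_0^\tau\sigma$.

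(a) The reserve at $0$ has jumps of mean $1/2$, at rate $1$, while the site is turbulent. While it is laminar, each turbulent neighbour drains it at rate $\lambda/4$. By translation and reflection invariance,
\[
\EE\,\Theta_0(\tau)=\tfrac12I-\tfrac\lambda2I'.
\]
The left side lies in $[0,1]$.

(b) We combine (a) with the bond count familiar from the ordinary contact process. Up to time $\tau$, a site relaxes $I$ times on average. It is therefore infected at least $I-1$ times on average.

Call a bond turbulent if both its ends are. This has probability $\rho-\sigma$, so a given bond loses the property $2(I-I')$ times on average. It starts turbulent, so it regains the property no more often than it loses it. By Lemma \ref{generic}, each infection creates a turbulent bond with a neighbour that was already turbulent. Different infections give different creations. Translation invariance now yields $I-1\le2(I-I')$, that is, $I'\le(I+1)/2$.

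By (a), $I\le2+\lambda(I+1)/2$, which is the stated bound. Finally $\rho\ge e^{-1}\rho(\tau)$ on $[\tau,\tau+1]$, so integrability forces $\rho(\tau)\to0$.

(c) Observe only which sites of $\Theta^J$ are turbulent. For a laminar site $i$, let $D_i$ be the amount drained since it last relaxed. This is a function of the observed past. Given that past, the reserves which the currently laminar sites received on relaxing are independent and uniform on $(D_i,1)$. Hence a turbulent site relaxes at rate $1$, and a laminar site with $k$ turbulent neighbours is infected at rate
\[
\frac{\lambda k}4\,\frac1{1-D_i}=\frac{\lambda k}4+\frac{\lambda k}4\,\frac{D_i}{1-D_i}.
\]
These conditional rates determine the law of the observed process.

We can realise the same rates in another way. Place recovery marks on sites at rate $1$, and arrows on directed bonds at rate $\lambda/4$. Infect a laminar site when it receives an arrow from a turbulent neighbour, or when $D_i$ reaches a level $Z$. The level is drawn afresh at each relaxation, with $\PP(Z>u)=(1-u)e^u$ on $[0,1]$. Its hazard rate is $u/(1-u)$, as required.

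In this realisation the turbulent set contains the ordinary contact process built from the same marks and arrows. Letting $J\to\infty$, we see that $\rho(\tau)$ is at least the density of that process. We now use the theorem of Holley and Liggett \cite{HL}, \cite[Ch.~VI]{Liggett}. The contact process on $\mathbb Z$ with recovery rate $1$ and infection rate $\beta\ge2$ per neighbour, started fully occupied, has density at least $\frac12+(\frac14-\frac1{2\beta})^{1/2}$ at all times. Take $\beta=\lambda/4$.
\end{proof}

\section{The passage from the lattice to the limit:}

The laminar branch does not expand, so the theory of weakly coupled expanding maps does not apply as it stands. We borrow from it the coordinatewise variation norm \cite{KK} and the idea of decoupling finitely many sites \cite{KL}. The variation in a laminar coordinate is only bounded by a multiple of $1/\delta$. The key point is that the forced expansion in Lemma \ref{latent} removes this excess before the site can relax again.

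Fix $\tau_0$, a finite set $\Lambda\subset\mathbb Z$ and an integer $K\ge1$. In this section $\delta$ is small, all lattice times are at most $2\tau_0/\delta$, and constants $C$ may depend on $\tau_0,\Lambda,K,\lambda$. Information travels one site per step. We may therefore replace $\mathbb Z$ by a ring of $N$ sites, with $N$ so large that the law of the variables we consider is unchanged. No constant depends on $N$.

One step of (\ref{cml}) is $M\circ F$, where $F$ applies $f$ at every site and $M$ is the coupling matrix. By the Neumann series,
\begin{equation}\label{inverse}
M^{-1}=\mathrm{Id}+E,\qquad\sum_j|E_{ji}|\le\frac{2\eps}{1-2\eps}\le3\eps .
\end{equation}

\subsection*{Regularity}

Give a relaxation the \emph{label} $k\in\{1,\dots,K\}$ if the new reserve lies in $((k-1)/K,k/K]$. A \emph{history} $\omega$ up to time $t$ lists all $\eta_j^s$ with $s\le t$ and the labels of all relaxations so far. Let $h_\omega$ be the density of the measure $\PP(\omega,\ x^t\in\cdot)$ on $\mathbb R^N$. It is constant on each of finitely many polytopes. Write $V_ig$ for the total mass of $|\partial_ig|$. Facts (V1)--(V5) about this quantity are in the Appendix.

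The \emph{age} of a turbulent site is the time since its last infection, or $\infty$ in its initial episode. The site is \emph{mature} if its age is at least $k_0$. Let $y_t(k)$ be the sum of $V_ih_\omega$ over the histories in which $i$ has age $k$ at time $t$. Let $\ell_t$ be the same sum over the histories in which $i$ is laminar at time $t$. By symmetry neither depends on $i$.

\begin{lemma}\label{var}
We have $\sum_{k_0\le k\le\infty}y_t(k)\le C$. For every $b\ge1$, we have $\sum_{k=k_0}^{k_0+b}y_t(k)\le C(k_0+b)\delta$.
\end{lemma}

\begin{proof}
In each coordinate, $h_\omega$ is supported either in the laminar interval or in $[0,1]$. By (V1)--(V3), the push-forward $F_*$ multiplies $V_ih_\omega$ by at most $1$ if $i$ is laminar, and by at most $2/r<1$ if it is turbulent. If $i$ has age less than $k_0$, Lemma \ref{latent} confines it to one branch of the tent, and the factor is at most $1/r$.

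By (V3), applying $M_*$ then adds at most $\sum_j|E_{ji}|V_jh_\omega$. Let $e_t(k)$ and $e_t(\mathrm{lam})$ be the sums of this error over the histories counted in $y_t(k)$ and $\ell_t$. Put $w_t=\ell_t+\sum_ky_t(k)$. By (\ref{inverse}),
\[
e_t(\mathrm{lam})+\sum_ke_t(k)\le3\eps w_t .
\]
The densities at time $t+1$ arise by restricting each coordinate to an interval. Applying (V1) to coordinate $i$ and (V2) to the others gives
\begin{align*}
y_{t+1}(0)&\le\ell_t+e_t(\mathrm{lam}),\\
y_{t+1}(k+1)&\le y_t(k)/r+e_t(k)&&(k<k_0),\\
y_{t+1}(k+1)&\le y_t(k)+e_t(k)&&(k_0\le k\le\infty),\\
\ell_{t+1}&\le\ell_t+e_t(\mathrm{lam})+K\sum_{k\ge k_0}\big(y_t(k)+e_t(k)\big).
\end{align*}
Put $z_t=\sum_{k<k_0}y_t(k)$ and $v_t=\sum_kr^{-(k_0-k)_+}y_t(k)$. Since $r^{-k_0}\le12\eps$,
\begin{gather*}
z_{t+1}\le\tfrac12z_t+\ell_t+3\eps w_t,\qquad v_{t+1}\le v_t+15\eps w_t,\\
\ell_{t+1}\le\ell_t+Kv_t+3K\eps w_t .
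\end{gather*}
Initially $z_0=\ell_0=0$ and $v_0=2$.

Let a bar denote the maximum over times up to $t$. The first inequality gives $\bar z_t\le2\bar\ell_t+6\eps\bar w_t$. As $w_t\le\ell_t+z_t+v_t$, it follows that $\bar w_t\le4(\bar\ell_t+\bar v_t)$. Put $\Phi_t=\delta\bar\ell_t+\bar v_t$. Since $\eps\le C\delta^2$, we have $\eps\bar w_t\le C\delta\Phi_t$, and the other two inequalities give $\Phi_{t+1}\le(1+C\delta)\Phi_t$. Therefore
\[
v_t\le C,\qquad w_t\le C/\delta .
\]
This proves the first claim. For finite $k\ge k_0$, either $y_t(k)=0$, or tracing the episode back to its start gives
\[
y_t(k)\le r^{-k_0}y_{t-k}(0)+\sum_{s=1}^ke_{t-s}(k-s).
\]
The first term is at most $C\delta$. For each $s$, the errors summed over $k$ are at most $3\eps w_{t-s}\le C\delta$. Summing over $k\le k_0+b$ proves the second claim.
\end{proof}

A site can relax at the next step only if it is mature and $f(x_i^t)>1-\delta$. The latter implies $|x_i^t-\frac12|<\delta$. Sum the bound (V1) over time and use Lemma \ref{var}. At any one site,
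\begin{equation}\label{counts}
\begin{gathered}
\EE\,\#\{\text{relaxations}\}\le C,\\
\EE\,\#\{\text{relaxations from an age}\le k_0+b\}\le C(k_0+b)\delta .
\end{gathered}
\end{equation}

\subsection*{Relaxation}

Define $\pi(x)=x$ for $x\le1$. For $x>1$, let $\pi(x)$ be the label of the reserve $(x-1)/\delta$. Let $Q$ act on the disjoint union $[0,1]\sqcup\{1,\dots,K\}$ as $\pi\circ f$ on $[0,1]$ and as the identity on labels. It is the uncoupled map, stopped at relaxation.

Fix a time $t$. For a site $i$ turbulent at $t$ and for $s\ge t$, put $X_i^s=x_i^s$ until the next relaxation of $i$. From then on let $X_i^s$ be the label of that relaxation. Put $n=\lceil\log_2(1/\delta)\rceil$, and for $b\ge n$ put
\[
p_b=1-(1+\delta)^{-(b-n)},\qquad
\nu_b=(1-p_b)\,\mathrm{Leb}_{[0,1]}+p_b\,\mathrm{Unif}\{1,\dots,K\}.
\]

\begin{lemma}\label{mix}
For a history $\omega$ up to time $t$, let $S=S(\omega)$ be the set of sites in $\Lambda$ that are mature at time $t$. For $n\le b\le\delta^{-1/2}$, in total variation norm,
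\[
\sum_\omega\big\|\PP(\omega,\ X_S^{t+b}\in\cdot)-\PP(\omega)\,\nu_b^{\otimes S}\big\|\le Cn\delta .
\]
\end{lemma}

\begin{proof}
We first remove the coupling. Let $t\le s<t+b$, and let $\omega'$ extend $\omega$ to time $s$. Let $S'\subset S$ consist of the sites that have not relaxed since $t$. They are all still mature. With $u=F(x^s)$, we have $X_i^{s+1}=\pi((Mu)_i)$ and $QX_i^s=\pi(u_i)$ for $i\in S'$. On $S\setminus S'$ both are the same label.

Fix the coordinates of $u$ outside $S'$. The map $u_{S'}\mapsto(Mu)_{S'}$ is then of the kind treated in (V5). So on $\omega'$ the laws of $X_S^{s+1}$ and $QX_S^s$ differ by at most
\[
C\eps\Big(\PP(\omega')+\sum_{i\in S'}V_ih_{\omega'}\Big).
\]
By Lemma \ref{var} the sum over all $\omega'$ is at most $C\eps$. Push-forward by $Q$ does not increase total variation. Hence replacing $X_S^{t+b}$ by $Q^bx_S^t$ costs at most $Cb\eps\le C\delta$ in all.

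Now let $g$ be the marginal of $h_\omega$ on $[0,1]^S$, and put $W=\sum_{i\in S}V_ih_\omega$, so that $\sum_{i\in S}V_ig\le W$. The points of $[0,1]$ that remain there for $n$ iterations of $f$ form $2^n$ intervals of length $r^{-n}$. Each is mapped affinely onto $[0,1]$ by $f^n$. Their complement has length $1-(1+\delta)^{-n}\le n\delta$.

Discard the part of $g$ outside the products of these intervals. On each product, replace $g$ by its mean. By (V1) and (V4), this changes $g$ by at most $(n\delta+r^{-n})W\le2n\delta W$ in $L^1$. The result is mapped by $Q^n$ to a multiple of Lebesgue measure on $[0,1]^S$, and the multiple is within $n\delta W$ of $\PP(\omega)$. Since
\[
Q_*\mathrm{Leb}=\frac1{1+\delta}\,\mathrm{Leb}+\frac\delta{1+\delta}\,\mathrm{Unif}\{1,\dots,K\},
\]
the remaining $b-n$ steps take Lebesgue measure to $\nu_b^{\otimes S}$. Finally $\sum_\omega W\le C$, by Lemma \ref{var}.
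\end{proof}

\begin{lemma}\label{poisson}
On an enlarged probability space there are point processes $\Pi_i^\delta$, $i\in\Lambda$, that converge jointly in law to the $\Pi_i$ on $[0,\tau_0]\times[0,1]$ and, with probability tending to $1$, obey the following rule. A site $i\in\Lambda$ relaxes at a time $t\le\tau_0/\delta$ exactly when it is turbulent at $t-1$ and $\Pi_i^\delta$ has a point $(\delta t,U)$. In that case $\theta_i^t=U$.
\end{lemma}

\begin{proof}
Take $b=\lfloor\delta^{-1/2}\rfloor$ and divide time into blocks $(t,t+b]$. If $i$ is mature at $t$, give $\Pi_i^\delta$ the point $(\delta s,\theta_i^s)$, where $s$ is the first relaxation of $i$ in the block, if there is one. If $i$ is not mature at $t$, toss an independent coin. With probability $p_b$, insert a dummy point at time $\delta(t+b)$ with an independent uniform mark. This construction does not involve $K$.

For each block and each $i\in\Lambda$, record the label of the point, or $0$ if there is none. Condition on the history and the dummy points up to the start of the block. By Lemma \ref{mix}, the conditional law of the record is on average within $Cn\delta$ of the product law that gives each nonzero label probability $p_b/K$. There are $O(1/(b\delta))$ blocks. The whole array is therefore within $Cn/b\to0$ of an independent array, in total variation. Since $p_b\sim b\delta\to0$, the labelled points converge to independent rate one Poisson processes with uniform labels. Labels determine marks to within $1/K$, and $K$ is arbitrary, so the convergence follows.

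The rule can fail in two ways. First, a relaxation may not be recorded as a point. It then occurs from an age at most $k_0+b$, which has probability $o(1)$ by (\ref{counts}). Second, a dummy point may fall on a turbulent site. That site was then infected in the same block or in the $k_0\le b$ steps before it. By (\ref{counts}) the expected number of such blocks is at most $C$. So this failure has probability at most $Cp_b\to0$.
\end{proof}

\subsection*{Infection}

\begin{lemma}\label{drain}
Fix a site $i$. Consider all $s<t\le\tau_0/\delta$ such that $i$ is laminar at times $s,\dots,t-1$. The maximum over these pairs of
\[
\Big|\frac{x_i^t-x_i^s}\delta+\frac{\lambda\delta}4\sum_{u=s}^{t-1}\big(\eta_{i-1}^u+\eta_{i+1}^u\big)\Big|
\]
tends to $0$ in probability.
\end{lemma}

\begin{proof}
When $i$ is laminar at time $u$, equation (\ref{cml}) gives
\[
x_i^{u+1}-x_i^u=\frac\eps2\sum_{j=i\pm1}\Big[-\tfrac12\eta_j^u+\eta_j^u\big(f(x_j^u)-\tfrac12\big)+O(\delta)\Big].
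\]
After summing and dividing by $\delta$, the $O(\delta)$ terms contribute $O(\eps/\delta)\to0$. It remains to show that $\delta\max_t|R_t|\to0$ in probability, where $R_t=\sum_{u<t}\eta_j^u(f(x_j^u)-\frac12)$.

Let $f_0$ be the tent map of slope $2$. Fix an integer $B$ and put $\psi(x)=|\sum_{k=1}^B(f_0^k(x)-\frac12)|$. The map $f_0$ preserves Lebesgue measure. Its iterates are even about $\frac12$, while $x-\frac12$ is odd. The terms of the sum are therefore uncorrelated, and $\int_0^1\psi\le\sqrt{B/12}$.

Divide time into stretches $\{s,\dots,s+B-1\}$. Call a stretch regular if $s\ge n$, site $j$ is mature at time $s-n$, and $j$ stays turbulent until the stretch ends. We have $|f-f_0|\le\delta$ on $[0,1]$, and the coupling moves a value by $O(\eps)$. So on a regular stretch
\[
|R_{s+B}-R_s|\le\psi(x_j^s)+C2^B\delta .
\]
Lemma \ref{mix}, applied at time $s-n$ with $\Lambda=\{j\}$ and $b=n$, gives
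\[
\EE\big[\psi(x_j^s);\ \text{the stretch is regular}\big]\le\sqrt{B/12}+CBn\delta .
\]
Each episode has $O(k_0+n+B)$ times outside regular stretches, and each such time contributes at most $1$ to $|R_t|$. By (\ref{counts}) the expected number of episodes is bounded. Thus $\limsup_{\delta\to0}\delta\,\EE\max_t|R_t|\le\tau_0/\sqrt{12B}$. Now let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Fix finitely many sites and rescaled times, and take $\tau_0$ larger than these times. Let $\Lambda$ be a long interval around the sites. Along any sequence $\delta\to0$, Skorokhod's representation theorem lets us assume that the convergences in Lemmas \ref{poisson} and \ref{drain} hold almost surely on $\Lambda$, and that the rule in Lemma \ref{poisson} eventually holds. With probability tending to $1$ as $\Lambda$ grows, $\Lambda$ contains a wall on each side of the chosen sites. For small $\delta$ these walls stay turbulent in the lattice too.

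Between the walls, $\Theta$ has finitely many event times, namely Poisson times and infections. We claim that on each closed interval free of events, the rescaled lattice has the same turbulent sites as $\Theta$ for small $\delta$, and its reserves converge uniformly to those of $\Theta$. This holds before the first event.

If the agreement holds at one time, it persists to any time short of the next event. Indeed, no site relaxes, by Lemma \ref{poisson}. By Lemma \ref{drain} the positive reserves follow those of $\Theta$, which are bounded away from zero, so no site is infected.

It remains to cross an event time $\tau$. By Lemma \ref{drain}, a laminar site loses at most $\lambda\gamma+o(1)$ of its reserve during $[\tau-\gamma,\tau+\gamma]$. For small $\gamma$, therefore, the only sites that the lattice can infect in this interval are those that $\Theta$ infects at $\tau$. By Lemma \ref{generic} there are two separate cases.

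If $\tau$ is a Poisson time, Lemma \ref{poisson} shows that the lattice treats the point as $\Theta$ does, and the marks converge. If $\tau$ is an infection time, each site infected at $\tau$ has a neighbour that is turbulent throughout the interval in both systems. Its lattice reserve at time $\tau-\gamma'$ is at most $\lambda\gamma'/2+o(1)$, for arbitrarily small $\gamma'>0$. It then falls at rate at least $\lambda/4$, up to an error $o(1)$. So the lattice infects it at rescaled time $\tau+o(1)$.

In both cases the switching times converge, and Lemma \ref{drain} gives convergence of the reserves at $\tau+\gamma$. The claim follows by induction. By Lemma \ref{generic}, the chosen times are almost surely not event times.
\end{proof}

\section{The lattice at long times:}

The constants in Section 4 grow with $\tau_0$. For unbounded times we use a volume estimate instead.

\begin{proof}[Proof of Theorem \ref{long}(a)]
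Work on a ring of $N$ sites. Record at each site and each time $t<T$ whether the value lies in $[0,\frac12)$, in $[\frac12,1]$ or above $1$. Call this record the itinerary, and let $A$ be its number of turbulent entries.

On the initial data with a given itinerary, the map $x^0\mapsto x^T$ is affine and its image lies in $[0,\frac32]^N$. Every eigenvalue of $M$ is at least $1-2\eps\ge e^{-3\eps}$, so the Jacobian is at least $r^Ae^{-3\eps NT}$ in absolute value. The itinerary thus has probability at most $(3/2)^Nr^{-A}e^{3\eps NT}$. Put $a=\log(1+\delta)$, so that $r=2e^a$ and $a\ge0.8\delta$. Then
\begin{equation}\label{volume}
\EE\,e^{aA/2}\le(3/2)^Ne^{3\eps NT}\sum_{\text{possible itineraries}}2^{-A}e^{-aA/2}.
\end{equation}

Let $k_1$ be the least integer with $2^{k_1}\ge32/a^2$. The product $ak_1$ is bounded, so $r^{k_1}\le C/\delta^2$. Hence $k_1\le k_0$ if $c$ is small enough. By Lemma \ref{latent}, the first $k_1$ symbols after an infection are forced.

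Attach each non-initial episode to the episode of a neighbour that was turbulent just before it began, choosing the left neighbour if both were. The episodes then form a forest with $N$ roots. An episode of length $l$ has $2l$ places for a child, indexed by time and side, and each place holds at most one child. The forest and the symbols of its episodes determine the itinerary.

Sum the weights in (\ref{volume}) over the symbols. An initial episode of length $l$ contributes at most $e^{-al/2}$. A later one contributes at most $2^{-k_1}e^{-al/2}$, unless it is cut off at time $T$ with $l<k_1$. That happens at most once per site, and is allowed for by an overall factor $2^{k_1N}$.

We claim that the total weight of the trees rooted at a non-initial episode is at most $G=e^{a/8}-1$. This follows by induction on the depth of the tree, because
\[
\sum_{l\ge1}e^{-al/2}(1+G)^{2l}=\sum_{l\ge1}e^{-al/4}\le\frac4a,
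\qquad 2^{-k_1}\,\frac4a\le\frac a8\le G .
\]
By the same sum, the trees at each root have total weight at most $4/a$. Since $2^{k_1}\le64/a^2$, we obtain
\begin{equation}\label{moment}
\EE\,e^{aA/2}\le(384/a^3)^Ne^{3\eps NT}.
\end{equation}
For $N>2T$ we have $\EE A=N\sum_{t<T}m_t$. Jensen's inequality gives
\[
\frac1T\sum_{t<T}m_t\le\frac{6\eps}a+\frac{2\log(384/a^3)}{aT},
\]
which implies the first assertion.

If the ring still has a turbulent site at time $T-1$, then $A\ge T$. By (\ref{moment}) this has probability at most $(384/a^3)^Ne^{(3\eps N-a/2)T}$. For $N\le\delta/(8\eps)$ the exponent is negative, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}(b)]
Put $d_j=1+\delta-f(x_j^t)\in[0,1+\delta]$. Suppose that $i$ is laminar at time $t+1$. This means that
\begin{equation}\label{deficit}
(1-\eps)d_i+\tfrac\eps2(d_{i-1}+d_{i+1})<\delta .
\end{equation}
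As $1-\eps\ge\eps/2$, each of the three $d_j$ is less than $2\delta/\eps$. At a turbulent site $d_j=r|x_j^t-\frac12|$. So at time $t$ each of the sites $i-1,i,i+1$ is either laminar or \emph{central}, meaning that $|x_j^t-\frac12|<\delta/\eps$.

Inequality (\ref{deficit}) also gives $(1-\eps)d_{i\pm1}+\frac\eps2d_i<2\delta(1-\eps)/\eps$. Together with $d_{i\pm2}\le1+\delta$, this yields
\[
x_{i\pm1}^{t+1}-\frac12-\frac\delta\eps>(1-\eps)\Big(\frac12-\frac{3\delta}\eps\Big)-\frac{\delta\eps}2
\ge\frac{1-\eps}8-\frac{\eps^2}{16}>0 .
\]
So from time $1$ onwards no laminar site has a central neighbour. It follows that a site which is laminar at times $t\ge1$ and $t+1$ has both neighbours laminar at time $t$.

If some site is laminar at all times $t\ge t_0\ge1$, then by induction every site is laminar at time $t_0$. This has probability zero. Indeed, sites $2t_0+1$ apart are independent at time $t_0$, and each is turbulent with positive probability, as initial values near $0$ show.
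\end{proof}

\section{Discussion}

Near $r=2$, the Chat\'e-Manneville lattice generates its own stochastic infection process. A turbulent site lives for about $1/\delta$ steps and needs about $\delta/\eps$ steps to drain a neighbour. The balance of these two times gives the quadratic law. The continuum of absorbing states survives in the limit as the field of reserves.

Table 1 expresses published numerical thresholds in our variable. While $\eps_c$ changes by a factor of $80$, the ratio $\eps_c/\delta^2$ changes by about a quarter. The ratios increase as $r$ decreases, but they are still below our limiting bound $2$. A likely reason is that a newly infected site spends about $k_0$ steps near $0$, where it drains its neighbours at twice the mean rate. This suggests corrections of relative order $\delta\log(1/\delta)$, which we have not proved.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
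\hline
$r$ & $\eps_c$ & $\eps_c/\delta^2$ & Source\\ \hline
3.0 & 0.35984 & 1.44 & \cite{Mikkelsen}\\
2.2 & 0.01605 & 1.61 & \cite{Mikkelsen}\\
2.1 & 0.0045 & 1.8 & \cite{CM,GJ}\\ \hline
\end{tabular}
\caption{Published thresholds of the synchronously updated lattice.}
\end{table}

Several problems remain open. In the Corollary the limit $r\to2$ is taken before $\tau\to\infty$. At fixed $r$, Theorem \ref{long}(a) makes the long-time turbulent fraction small but does not make it zero. Theorem \ref{long}(b) proves survival only for couplings of order at least $r-2$. A full transition at fixed $r$ on the quadratic scale would need control of sites that have been laminar for much longer than $1/\eps$ steps, since the coupling contracts volume there.

For the limit process, we have not shown that a single critical value in $[2,8]$ separates the two phases, nor that its exponents are those of DP. These are now questions about an explicit particle system with one parameter.

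\section{Appendix}

Let $g$ be a compactly supported function of bounded variation on $\mathbb R^N$. Then $V_ig$ is the variation of $g$ along lines in direction $i$, integrated over the other coordinates. Taking a marginal does not increase it. The following facts are standard; compare \cite{KK,KL}.

\begin{enumerate}
\item[(V1)] For an interval $J$, $V_i(\one_{\{x_i\in J\}}g)\le V_ig$. For a measurable set $J$, $\int_{\{x_i\in J\}}|g|\le\frac12|J|\,V_ig$. Both hold because $g$ vanishes at the two ends of each line, so each of its values is bounded by the variation on either side.

\item[(V2)] If sets $D$ partition $\mathbb R^N$ and their definitions do not involve $x_i$, then $\sum_DV_i(\one_Dg)=V_ig$.

\item[(V3)] For an invertible affine map with matrix $L$, the push-forward of the density $g$ satisfies $V_i(L_*g)\le\sum_j|(L^{-1})_{ji}|\,V_jg$, by the chain rule. In particular, a map of slope $\pm r$ in coordinate $i$ divides $V_i$ by $r$ and preserves $V_j$ for $j\ne i$.

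\item[(V4)] Replacing $g$ by its mean on each of a family of disjoint coordinate cubes of side $h$ changes it by at most $h\sum_iV_ig$ in $L^1$. To see this, average one coordinate at a time.

\item[(V5)] Let $\Psi=\mathrm{id}+\eps H$ on $\mathbb R^d$, where $H$ is affine, and $H$ and $DH$ are bounded by a constant on the support of $g$. For small $\eps$,
\[
\|\Psi_*g-g\|_1\le C\eps\Big(\|g\|_1+\sum_{i=1}^dV_ig\Big),
\]
where $C$ depends only on $d$ and that constant. Indeed, put $\Psi_u=\mathrm{id}+u\eps H$. For smooth $\varphi$ with $|\varphi|\le1$,
\[
\int(\varphi\circ\Psi-\varphi)\,g=\eps\int_0^1\!\!\int g\,\big((D\Psi_u)^{-1}H\big)\cdot\nabla(\varphi\circ\Psi_u)\,dx\,du ,
\]
and integration by parts gives the bound.
\end{enumerate}

\end{document}
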